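\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\proof}{\paragraph{Proof.}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Contact integrability by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khesin and Tabachnikov proved that a co-Legendrian foliation carries a holonomy invariant transverse measure exactly when it is tangent to the Reeb field of some contact form. To find the form, they construct an affine structure and then a local action of a semi-direct product. We give a proof that needs neither. A transverse measure is already a contact form, and Cartan's formula with a dimension count turns invariance of the measure into tangency of the Reeb field.

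The group action, the commuting contact fields and solvability in quadratures are then read off from a leaf-wise primitive of this form.
\end{abstract}

\tableofcontents

\section{Introduction} \label{intro}

In problem 1995--12 of \cite{Arnold}, V. Arnold asked for a contact version of the theory of completely integrable Hamiltonian systems. In the symplectic theory the basic object is an invariant Lagrangian foliation, which by itself determines coordinates on the leaves in which the motion is linear. In the contact theory a foliation is not enough, and one has to decide what to add to it.

Libermann \cite{Lib} and Pang \cite{Pang} work with a distinguished contact form, and Banyaga and Molino \cite{BM} with commuting contact vector fields; Section \ref{earlier} says more about these and later papers. Khesin and Tabachnikov \cite{KT} add a transverse measure. Let us recall their definition.

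Let $(M^{2n-1},\xi)$ be a contact manifold. An $n$-dimensional foliation $\F$ transverse to $\xi$ is {\it co-Legendrian} when $T\F\cap\xi$ is the tangent bundle of a foliation $\G$. The leaves of $\G$ are then Legendrian, and they have codimension one in the leaves of $\F$. A {\it transverse measure} is a smooth positive density on the line bundle $T\F/T\G$ over $M$. It assigns a length to each arc that lies in a leaf of $\F$ and is transverse to $\G$. The measure is {\it holonomy invariant}, or simply {\it invariant}, if sliding arcs along the leaves of $\G$ does not change their lengths.

\begin{definition}[\cite{KT}] \label{def}
{\rm A co-Legendrian foliation $\F$ together with an invariant transverse measure makes $M$ a {\it completely integrable contact manifold}. A {\it completely integrable system} on it is a contact vector field or a contactomorphism that preserves the measure and each leaf of $\F$.}
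\end{definition}

A contact form will always mean a 1-form $\lambda$ with kernel $\xi$. Its Reeb field $v$ is defined by $\lambda(v)=1$ and $i_v d\lambda=0$, and $\lambda$ is called {\it special} if $v$ is tangent to $\F$. The main theorem of \cite{KT}, Theorem 3.6 there, says that an invariant transverse measure exists if and only if a special contact form does. This is what links Definition \ref{def} to the earlier approaches.

In \cite{KT} the passage from the measure to the form takes several steps. The local model of a Legendrian foliation gives a projective structure on the leaves of $\G$. This is reduced to an affine structure, which is combined with the measure into a local action of $\R\ltimes\R^{n-1}$. Finally a contact form is normalized on a generator of the action, and the commutation relations locate its Reeb field.

Section \ref{main} proves the theorem without these constructions, and treats both directions at once. The only tools are Cartan's formula and the fact that a Lagrangian subspace is its own skew-orthogonal complement. In Section \ref{cons} we recover, as consequences, the group action, the commuting fields and the theorem on quadratures from \cite{KT}. The application to light-like billiards given in that paper is not discussed here.

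\section{Transverse measures and special forms} \label{main}

We fix a co-Legendrian foliation $\F$ and compare the two kinds of data on it.

\subsection{A measure is a contact form} \label{dictsect}

A contact form $\lambda$ restricts to a linear function on $T\F$ with kernel $T\G$. Its absolute value is therefore a transverse measure, which we denote by $|\lambda|$.

\begin{lemma} \label{dict}
Locally, every transverse measure equals $|\lambda|$ for a contact form $\lambda$, unique up to sign. If $\xi$ is co-oriented, then $\lambda\mapsto|\lambda|$ is a bijection from positive contact forms on $M$ to transverse measures.
\end{lemma}

\proof
Since $T\F+\xi=TM$ and $T\F\cap\xi=T\G$, inclusion induces an isomorphism
$$
T\F/T\G\cong TM/\xi .
$$
A contact form is a nowhere vanishing section of $(TM/\xi)^*$. A positive density on $TM/\xi$ is such a section up to sign, and a co-orientation chooses the sign.
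\proofend

Let us write down what invariance means for $|\lambda|$. On a leaf of $\F$, take local coordinates $(x_1,\dots,x_{n-1},t)$ in which $\G$ is given by $t={\rm const}$. There $\lambda=\rho(x,t)\,dt$, and sliding along $\G$ preserves $t$. So invariance means that, in every such chart, $\rho$ does not depend on $x$. For a field $u$ tangent to $\G$ we have $L_u(\rho\,dt)=(u\rho)\,dt$. Thus $|\lambda|$ is invariant if and only if
\begin{equation} \label{inv}
(L_u\lambda)|_{T\F}=0\quad\mbox{for all vector fields $u$ tangent to $\G$.}
\end{equation}

\subsection{The dimension count} \label{countsect}

\begin{lemma} \label{count}
The measure $|\lambda|$ is invariant if and only if the Reeb field $v$ of $\lambda$ is tangent to $\F$.
\end{lemma}

\proof
The form $\lambda$ vanishes on the leaves of $\G$, hence so does $d\lambda$. Having rank $n-1$, the bundle $T\G$ is therefore Lagrangian in $(\xi,d\lambda)$. As $v$ spans the kernel of $d\lambda$, the $d\lambda$-orthogonal complement of $T\G$ in $TM=\xi\oplus\R v$ is $T\G\oplus\R v$.

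For $u$ tangent to $\G$, Cartan's formula gives $L_u\lambda=i_u d\lambda$. So (\ref{inv}) says that $T\F$ is $d\lambda$-orthogonal to $T\G$, that is,
$$
T\F\subset T\G\oplus\R v .
$$
Both sides have rank $n$ and contain $T\G$. Hence the inclusion holds if and only if $v\in T\F$.
\proofend

Lemmas \ref{dict} and \ref{count} together are the theorem, in the following precise form.

\begin{theorem}[Khesin--Tabachnikov] \label{thm}
Let $\F$ be a co-Legendrian foliation on a co-oriented contact manifold. Then $\F$ has an invariant transverse measure if and only if the Reeb field of some contact form is tangent to $\F$. Moreover, $\lambda\mapsto|\lambda|$ is a bijection from positive special forms to invariant transverse measures.

Without a co-orientation, the same holds for contact forms defined locally up to sign.
\end{theorem}

\subsection{Examples: the role of the conventions} \label{examples}

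Two points are left implicit in \cite{KT}: the sign of the form, and the smooth dependence of the measure on the leaf. The examples below, which are not used elsewhere, show that our conventions on both are needed for the statement to be true.

\begin{example}
{\rm The geodesic flow of the flat torus is the Reeb flow of $\lambda=\cos\theta\,dx+\sin\theta\,dy$ on $\T^2\times(\R/2\pi\Z)$. It is tangent to the co-Legendrian foliation $\theta={\rm const}$. The shift $\theta\mapsto\theta+\pi$ takes $\lambda$ to $-\lambda$. The quotient by this shift is a completely integrable contact manifold that is not co-orientable, so it has no global contact form at all.}
\end{example}

\begin{example}
{\rm Let $M=\{x^2+y^2+2xz>0\}\subset\R^3$ and
$$
\lambda=dz+dx-az\,dy,\qquad a=(x^2+y^2)^{-1}.
$$
Then $\lambda\wedge d\lambda=a^2(x^2+y^2+2xz)\,dx\wedge dy\wedge dz$, so $\lambda$ is a contact form, and the planes $x=c$ cut out a co-Legendrian foliation. Each leaf separately has the invariant measure $|d(ze^{-A(y)})|$, where $A'(y)=a(c,y)$.

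Suppose that $\rho\lambda$ is special for this foliation. Condition (\ref{inv}), with $u=\partial_y+az\,\partial_z$, gives $\rho_y=-a\rho$ along $z=0$. Hence, as $c\to0^+$,
$$
\frac{\rho(c,1,0)}{\rho(c,-1,0)}=\exp\left(-\int_{-1}^1\frac{dy}{c^2+y^2}\right)\to0 .
$$
This is impossible, because $\rho$ is continuous and non-zero at the points $(0,\pm1,0)$ of $M$. So measures chosen leaf by leaf do not suffice.}
\end{example}

\section{Flat structure and dynamics} \label{cons}

We turn to the remaining structure on a completely integrable contact manifold. To simplify the wording we assume that $\xi$ is co-oriented, as it always is locally or on a double cover.

\subsection{Adapted coordinates} \label{coordsect}

Let $\lambda$ be a special form, and let $f=(f_1,\dots,f_{n-1})$ be independent local functions constant on the leaves of $\F$. The following normal form is due to Libermann \cite{Lib} and Pang \cite{Pang}. We obtain it by Liouville's classical device of integrating the 1-form along the leaves, see \cite{Ar2}.

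\begin{lemma} \label{coord}
Near any point, one quadrature yields functions $z,p_1,\dots,p_{n-1}$ such that $(z,p,f)$ are coordinates and
\begin{equation} \label{normal}
\lambda=dz-\sum p_i\,df_i .
\end{equation}
For given $f$, they are locally unique up to a change $(z,p)\mapsto(z+S(f),\,p+\nabla S(f))$.
\end{lemma}

\proof
The form $d\lambda$ vanishes on $T\F=T\G\oplus\R v$, so $\lambda$ is closed on the leaves of $\F$. Complete $f$ to coordinates $(y,f)$, with $y$ in a ball about the origin of $\R^n$. Let $z(y,f)$ be the integral of $\lambda$ over the segment from $(0,f)$ to $(y,f)$. By the Poincar\'e lemma, $dz-\lambda$ vanishes on $T\F$, so it equals $\sum p_i\,df_i$ for some functions $p_i$. Now
$$
0\ne\lambda\wedge(d\lambda)^{n-1}=(n-1)!\;dz\wedge df_1\wedge dp_1\wedge\dots\wedge df_{n-1}\wedge dp_{n-1},
$$
and therefore $(z,p,f)$ are coordinates.

A second solution $(\tilde z,\tilde p)$ of (\ref{normal}) satisfies $d(\tilde z-z)=\sum(\tilde p_i-p_i)\,df_i$. Hence $\tilde z-z$ is locally a function $S(f)$, and $\tilde p-p=\nabla S(f)$.
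\proofend

Thus $(z,p)$ are local coordinates on a leaf of $\F$, determined by $f$ up to translation. Another choice of $f$ changes $p$ by a linear map that is locally constant on the leaf. This is the canonical flat structure on the leaves of $\F$. In it, the leaves of $\G$ are the parallel hyperplanes $z={\rm const}$, and the measure is $|dz|$.

\subsection{Group actions and commuting fields} \label{actsect}

The next statement covers Lemmas 3.3 and 3.7 of \cite{KT}.

\begin{proposition} \label{equiv}
For a co-Legendrian foliation $\F$, the following are equivalent.\\
1) There is an invariant transverse measure.\\
2) $M$ is covered by open sets on which $T\F$ has a frame $w,u_1,\dots,u_{n-1}$ generating a local action of a semi-direct product $\R\ltimes\R^{n-1}$. Here the $u_i$ generate the normal subgroup $\R^{n-1}$ and lie in $\xi$, and the fields $w$ agree modulo $\xi$ on overlaps.\\
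3) There is a contact form $\lambda$ such that $T\F$ is locally spanned by $n$ commuting vector fields preserving $\lambda$.\\
In 2), the product can always be taken to be direct.
\end{proposition}

\proof
Assume 1), and take the special form $\lambda$ of Theorem \ref{thm} with the coordinates (\ref{normal}). Then $\partial_z$ is the globally defined Reeb field, and $w=\partial_z$, $u_i=\partial_{p_i}$ give 2) with a direct product. The commuting fields
$$
\partial_z,\qquad \partial_{p_i}+f_i\,\partial_z\quad(i=1,\dots,n-1)
$$
preserve (\ref{normal}) and give 3).

For the converses, apply the formula
$$
d\lambda(X,Y)=X(\lambda(Y))-Y(\lambda(X))-\lambda([X,Y])
$$
to members $X,Y$ of the given frame. In case 2), let $\lambda$ be the global contact form with $\lambda(w)=1$. It is constant on each member of the frame, and all brackets are combinations of the $u_i$, so the three terms vanish. In case 3) they vanish because $[X,Y]=0$ and $X(\lambda(Y))=(L_X\lambda)(Y)+\lambda([X,Y])=0$. In both cases $d\lambda$ is zero on $T\F$, which gives (\ref{inv}) by Cartan's formula.
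\proofend

\subsection{Solution in quadratures} \label{quadsect}

Let $\lambda$ be the special form corresponding to the measure in Definition \ref{def}. The following is Theorem 3.8 of \cite{KT}, with the solution written out.

\begin{theorem} \label{quad}
In the coordinates (\ref{normal}), the flow of a completely integrable contact vector field $X$ is
$$
(z,p,f)\mapsto\bigl(z+t\,h(f),\ p+t\,\nabla h(f),\ f\bigr),\qquad h=\lambda(X).
$$
In particular, the system is solvable in quadratures.
\end{theorem}

\proof
The flow preserves $\xi$, $\F$ and $|\lambda|$, so it preserves $\lambda$ by the uniqueness in Lemma \ref{dict}. Since $Xf_i=0$, we get
$$
0=L_X\lambda=d(Xz)-\sum(Xp_i)\,df_i .
$$
Hence $Xz=\lambda(X)$ is locally a function $h(f)$, and $Xp_i=\partial h/\partial f_i$. The coordinates were found by one quadrature, and it remains only to invert them.
\proofend

\begin{remark}
{\rm One need not know the measure explicitly: it is enough to know $X$, $f$ and any contact form $\lambda_0$. Write $\lambda_0=\rho\lambda$, so that $g=\lambda_0(X)$ equals $\rho\,h(f)$. In the coordinates $(y,f)$ of the proof of Lemma \ref{coord},
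$$
\frac{g(0,f)}{g(y,f)}\,\lambda_0=\rho(0,f)\,\lambda\qquad\mbox{wherever }h\ne0 .
$$
The left side is known. The right side satisfies (\ref{inv}) and is preserved by $X$, so it can replace $\lambda$ above. By continuity, the formula determines it on the closure of $\{h\ne0\}$, and this closure contains every point at which $X\ne0$.}
\end{remark}

\begin{remark}
{\rm A completely integrable contactomorphism $T$ satisfies $T^*\lambda=\pm\lambda$, again by Lemma \ref{dict}. Choose the functions $f$ near a point and near its image so that $f\circ T=f$. The uniqueness in Lemma \ref{coord} shows that $T$ then takes the form
$$
(z,p,f)\mapsto(\pm z+S(f),\ \pm p+\nabla S(f),\ f).
$$
If $T$ preserves the co-orientation, this is a translation on each leaf.}
\end{remark}

\subsection{Previous work} \label{earlier}

Theorem \ref{thm} belongs to Khesin and Tabachnikov, and their paper is the closest to this one. The ``if'' half of Lemma \ref{count} is their Lemma 3.5, with essentially their computation. The Lagrangian property of $T\G$ also enters the last step of their Lemma 3.4. Our contribution is to remove everything that precedes that step. The form they obtain from the group action is the measure itself, and the identity they derive from the commutation relations is the invariance (\ref{inv}) of this measure. Their Lemmas 2.4, 3.2 and 3.3, and the local model behind them, are thus not needed. Jovanovi\'c \cite{Jo1} and Ignoul \cite{Ig} refer to \cite{KT} for the theorem; the latter also points out that the special form restricts to the measure.

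For a single leaf, the idea of Lemma \ref{dict} is present in the work of Eliashberg, Hofer and Salamon \cite{EHS}. Their pre-Lagrangian submanifolds are the $n$-dimensional submanifolds transverse to $\xi$ on which $\xi$ is cut out by a closed 1-form, and such a form lifts the submanifold to a Lagrangian one in the symplectization. Tangency of the corresponding Reeb field is a familiar fact in that setting, and we claim no novelty for the linear algebra. In this language, Theorem \ref{thm} concerns a smooth family of pre-Lagrangian submanifolds that fills $M$.

Banyaga and Molino \cite{BM} start with commuting contact fields and produce an invariant contact form. Jovanovi\'c extends this to invariant tori of lower dimension in \cite{Jo1}, and treats systems without a co-orientation by means of the contact line bundle in \cite{Jo2}. A semi-local version of the normal form (\ref{normal}) is given in \cite{BLS}. For contact quadratures from the viewpoint of Hamilton--Jacobi theory, see Grillo and Padr\'on \cite{GP}. None of these results is assumed in the proofs above.

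\end{document}
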